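\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\ol}{\overline}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Donaldson-Thomas Transformation of Double Bruhat Cells by Reversing a Word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weng proved that the Donaldson-Thomas transformation of $H\backslash\GL_n^{u,v}/H$ is a cluster transformation and is given by a variant of the Fomin-Zelevinsky twist, as Goncharov and Shen had conjectured. We give a short proof based on identities between $2\times2$ matrices. The twist is computed by reversing a product of elementary matrices and transposing the result. When the cluster coordinates are large, every two factors that have to be exchanged commute to leading order. Hence the twist inverts each coordinate to leading order, which is the defining property of the Donaldson-Thomas transformation.
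\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kontsevich and Soibelman \cite{KS} packaged the Donaldson-Thomas invariants of a quiver with potential into one formal automorphism of a torus. In good cases this automorphism is a cluster transformation. Keller \cite{Kel} showed how to recognize these cases by quiver mutation, and Goncharov and Shen \cite{GS} expressed the criterion in tropical terms: one needs a cluster transformation that negates each basic lamination.

Fomin and Zelevinsky \cite{FZ} parametrized double Bruhat cells by products of elementary matrices, and introduced the twist map in order to invert these parametrizations. Their work led to the cluster algebra structure of \cite{BFZ} and to the cluster Poisson structure of Fock and Goncharov \cite{FGD}. Goncharov and Shen \cite{GS} conjectured that a variant of the twist is the Donaldson-Thomas transformation of the latter.

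\subsection{Main Result}
Let $B_+$ and $B_-$ be the upper and lower triangular subgroups of $\GL_n=\GL_n(\mathbb C)$, and let $H$ be the diagonal torus. For $u,v\in S_n$ put $\GL_n^{u,v}:=B_+uB_+\cap B_-vB_-$. For $x\in\GL_n^{u,v}$ put
\[
\tau(x):=\left(\left[\ol u^{-1}x\right]_-^{-1}\ol u^{-1}x\,\ol{v^{-1}}\left[x\,\ol{v^{-1}}\right]_+^{-1}\right)^t,
\]
where $g=[g]_-[g]_0[g]_+$ is the Gaussian decomposition and $\ol w$ is the standard lift of $w$ (Subsection \ref{bruhat}). We give a new proof of the following theorem.

\begin{thm}[Weng {\cite[Theorem 1.1]{W1}}]\label{main}
For all $u,v\in S_n$, the cluster Poisson variety $H\backslash\GL_n^{u,v}/H$ has a Donaldson-Thomas transformation that is a cluster transformation, namely $HxH\mapsto H\tau(x)H$.
\end{thm}

The proof in \cite{W1} uses configurations of flags to show that $\tau$ is a cluster transformation. To check the tropical condition, it writes $\tau$ in terms of minors, expands the minors over families of disjoint paths, and compares leading terms case by case for a specially chosen reduced word. Weng extended the theorem to semisimple groups in \cite{W2}. Shen and Weng \cite[Section 4]{SW} treated all double Bott-Samelson cells by exhibiting a maximal green sequence and interpreting it through reflection maps on configurations of flags. For braid varieties, a reddening sequence is constructed by induction in \cite[Section 8]{CGGLSS}.

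We use the same kind of mutation sequence as \cite{W1,W2,SW}. The difference is that we follow the parameters $z_1,\dots,z_l$ of the individual elementary matrices, of which the cluster coordinates are ratios. The proof then runs as follows.
\begin{enumerate}
\item The mutation sequence reverses the order of the $l$ factors, and a transposition restores it. Two cosets are preserved along the way, and they identify the result with $\tau$.
\item When factors $a<b$ are exchanged, either no parameter changes, or parameters are multiplied by powers of $1+z_a/z_b$.
\item In the second case $z_a/z_b$ is a non-empty product of inverses of cluster coordinates, to leading order. So to leading order no parameter ever changes, until the transposition inverts all of them.
\end{enumerate}
Item (3) is Lemma \ref{key}. Its few lines take the place of the degree computation in \cite{W1} and of the verification of the green or reddening property in the later papers. The proof of Theorem \ref{main} needs no minors, paths, configuration spaces, framed quivers or sign coherence. It quotes only the results that give the statement its meaning: that the cluster charts are charts, and that the tropical condition characterizes the Donaldson-Thomas transformation.

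\subsection{Structure of the Paper}
Section 2 sets up the objects. Subsection \ref{bruhat} lists the matrix identities, Subsection \ref{words} attaches a quiver to a word, Subsection \ref{cluster} checks that three moves on words are cluster transformations, and Subsection \ref{trop} recalls the tropical condition.

Section 3 contains the proof. Subsection \ref{reverse} defines a cluster transformation $\rho$, Subsection \ref{formula} identifies it with $\tau$, and Subsection \ref{leading} finds its leading term. Subsection \ref{minors} is a complement on which Theorem \ref{main} does not depend. It recovers the further description of $\tau$ by minors given in \cite{W1}.

\subsection{Acknowledgements}
The idea of changing the sign of an end letter, moving it through the word, and finally transposing is taken from \cite{W1}, where the proof of the cluster property is credited to Linhui Shen. Earlier, Brahami \cite{Br} factored twist maps into mutations and ``tropical mutations'', and Williams \cite{Wi} related the twist of a Coxeter double Bruhat cell to a mutation sequence. The matrix identities come from \cite{FZ}, and their reading as mutations from \cite{FGD}. Leading monomials of cluster Poisson coordinates are, up to convention, the $c$-vectors of \cite{FZ4}. The contribution of this paper is the argument in Subsections \ref{formula} and \ref{leading}.

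\section{Preliminaries}

\subsection{Double Bruhat Cells and Elementary Matrices}\label{bruhat}
Let $U_\pm\subset B_\pm$ be the unitriangular subgroups. Each $g\in U_-HU_+$ is uniquely a product $[g]_-[g]_0[g]_+$ with $[g]_\pm\in U_\pm$ and $[g]_0\in H$. For $1\le i<n$, let $\varphi_i:\GL_2\to\GL_n$ be the embedding in rows and columns $i,i+1$, and set
\[
e_i[z]:=\varphi_i\mat1z01,\quad
e_{-i}[z]:=\varphi_i\mat10{z^{-1}}1,\quad
d_i(q):=\varphi_i\mat q00{q^{-1}},\quad
\ol s_i:=\varphi_i\mat0{-1}10 .
\]
Note the inverse in $e_{-i}[z]$. The lift $\ol w$ is the product of the $\ol s_i$ along any reduced word of $w$. It satisfies $\ol w^{\,t}=\ol w^{-1}$. For $h=\mathrm{diag}(h_1,\dots,h_n)$ and $i,j>0$, matrix multiplication gives
\begin{gather}
h\,e_{\pm i}[z]=e_{\pm i}[zh_i/h_{i+1}]\,h,\qquad e_{\pm i}[z]^t=e_{\mp i}[z^{-1}],\label{torus}\\
e_i[y]\,e_{-j}[z]=\begin{cases}e_{-j}[z]\,e_i[y]&\text{if }i\neq j,\\
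e_{-i}[qz]\,e_i[qy]\,d_i(q),\quad q=1+y/z,&\text{if }i=j.\end{cases}\label{exchange}
\end{gather}

\begin{lem}\label{coset}
If $s_iw$ is longer than $w$, then
\[
e_i[z]\,\ol{s_iw}\,B_+=e_{-i}[z]\,\ol w\,B_+\qquad\text{and}\qquad B_-\,\ol{s_iw}^{-1}e_{-i}[z]=B_-\,\ol w^{-1}e_i[z].
\]
\end{lem}
\begin{proof}
We have $e_i[z]\,\ol s_i=e_{-i}[z]\,b$ with $b=\varphi_i\left(\begin{smallmatrix}z&-1\\0&1/z\end{smallmatrix}\right)$. The hypothesis means $w^{-1}(i)<w^{-1}(i+1)$, so $\ol w^{-1}b\,\ol w\in B_+$. This gives the first equality. The second is its transpose, with $z$ replaced by $z^{-1}$.
\end{proof}

We also record why $\tau$ defines a self-map of $H\backslash\GL_n^{u,v}/H$. Let $x\in\GL_n^{u,v}$. Since $\ol w^{-1}U_\pm\ol w\subset U_-U_+$ for every $w$, both $\ol u^{-1}x$ and $x\,\ol{v^{-1}}$ have Gaussian decompositions. Substituting them into the formula shows that $\tau(x)^t$ lies in $B_+v^{-1}B_+$ and in $B_-u^{-1}B_-$, so $\tau(x)\in\GL_n^{u,v}$. Finally, $[hgh']_-=h[g]_-h^{-1}$ and $[hgh']_+=h'^{-1}[g]_+h'$ for $h,h'\in H$, whence $\tau(hxh')\in H\tau(x)H$.

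\subsection{Words and Quivers}\label{words}
A \emph{word} is any sequence $\bi=(i_1,\dots,i_l)$ of \emph{letters} from $\{\pm1,\dots,\pm(n-1)\}$. The \emph{level} of a letter is its absolute value. The word is a \emph{reduced word of $(u,v)$} if the levels of its negative letters form a reduced word of $u$ and its positive letters form a reduced word of $v$.

A word has \emph{gaps} $0,1,\dots,l$, the $k$th letter standing between gaps $k-1$ and $k$. For each $0\le j\le n$, the letters of level $j$ cut the set of gaps into intervals, called the \emph{faces} of level $j$. A face containing gap $0$ or gap $l$ is a \emph{boundary face}. Every other face is \emph{inner}, and has a letter of its own level at each end.

A letter of level $i$ determines four faces. These are the faces $L$ and $R$ of level $i$ on its left and right, and the faces $N$ of level $i-1$ and $S$ of level $i+1$ that contain the two gaps next to it. The \emph{triangle} of the letter is the oriented cycle
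\begin{equation}\label{triangle}
R\to L\to S\to R\quad\text{if it is positive},\qquad\quad L\to R\to N\to L\quad\text{if it is negative}.
\end{equation}
Add up the triangles of all letters, cancelling opposite arrows, and let $\epsilon_{fg}$ be the number of arrows $f\to g$ minus the number of arrows $g\to f$. The quiver $Q_\bi$ is the full subquiver on the inner faces.

For a reduced word this is the quiver of \cite{W1}. There each letter is drawn as a vertical edge of a bipartite graph, and \eqref{triangle} is the cycle around the black end of that edge.

\subsection{Cluster Varieties}\label{cluster}
Following \cite{FG}, attach to a quiver the torus with one coordinate $X_f$ for each vertex. \emph{Mutation} at a vertex $c$ adds an arrow $f\to g$ for each path $f\to c\to g$, reverses the arrows at $c$, and cancels opposite arrows. The new coordinates are
\begin{equation}\label{mutation}
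X_c'=X_c^{-1},\qquad X_f'=X_f\left(1+X_c^{-\operatorname{sign}\epsilon_{fc}}\right)^{-\epsilon_{fc}}\quad(f\ne c).
\end{equation}
An isomorphism of quivers induces a relabelling of coordinates, called a \emph{cluster isomorphism}. A \emph{cluster transformation} is a composite of mutations and cluster isomorphisms. We write $\X_\bi$ for the torus of $Q_\bi$.

\begin{defn}
A \emph{weighted word} is a word $\bi$ with a \emph{weight} $z_k\in\mathbb C^*$ on each letter. Its \emph{product} is $e_{i_1}[z_1]\cdots e_{i_l}[z_l]$. Its \emph{face coordinates} are the ratios
\[
X_f:=z_b/z_a,
\]
where $f$ is an inner face and $a<b$ are the positions of the letters at its ends.
\end{defn}

The face coordinates determine the weights up to one scalar for each level. By \eqref{torus} they determine the product up to conjugation by $H$. Taking the product therefore defines a map
\[
\chi_\bi:\X_\bi\to H\backslash\GL_n/H .
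\]
This is the amalgamation map of \cite{FGD,W1}. Indeed, let $h^j(X)$ be the diagonal matrix whose first $j$ entries are $X$ and whose other entries are $1$. Amalgamation multiplies the matrices $e_{i_k}[1]$ in order, inserting $h^j(X_f)$ in one gap of each face $f$ of level $j$. Moving these diagonal factors to the right by \eqref{torus} produces weights with ratios $X_f$.

Suppose that $\bi$ is a reduced word of $(u,v)$. By \cite[Theorem 1.2]{FZ}, the map $(h,z)\mapsto h\,e_{i_1}[z_1]\cdots e_{i_l}[z_l]$ is an isomorphism from $H\times(\mathbb C^*)^l$ onto a dense open subset of $\GL_n^{u,v}$. (One passes from $\SL_n$ to $\GL_n$ by multiplying by $H$.) Hence $\chi_\bi$ identifies $\X_\bi$ with a dense open subset of $H\backslash\GL_n^{u,v}/H$. The charts given by different reduced words are related by cluster transformations \cite{FGD}, and they define the cluster Poisson structure in Theorem \ref{main}.

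\begin{defn}
We use three \emph{moves} on weighted words, which need not be reduced.
\begin{itemize}
\item A \emph{flip} changes the sign of the first or the last letter, and keeps all weights.
\item A \emph{swap} exchanges a positive letter $i$, of weight $y$, with a negative letter $-j$, of weight $z$, immediately to its right. The letters carry their weights along. If $i=j$, we then put $q=1+y/z$ and multiply these two weights by $q$, all later weights of level $i$ by $q^2$, and all later weights of level $i\pm1$ by $q^{-1}$.
\item The \emph{transposition} reverses the word, changes all signs, and inverts all weights.
\end{itemize}
\end{defn}

By \eqref{torus} and \eqref{exchange}, the transposition transposes the product, and a swap with $i\ne j$ preserves it. For a swap with $i=j$, the old product equals the new product times $d_i(q)$. Positive real weights stay positive, so any sequence of moves is defined for generic weights.

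The next proposition is standard (compare \cite{FGD,W1,SW}). We prove it to keep the paper self-contained.

\begin{prop}\label{moves}
A swap of two letters of the same level acts on the quiver and the face coordinates as the mutation at the face between them. Every other move acts as a cluster isomorphism.
\end{prop}
\begin{proof}
On each level, match old and new faces in their left-to-right order, or in the opposite order for the transposition. Then only a swap of letters of the same level changes the face coordinates. A flip or swap changes only the triangles of the letters involved.

\emph{Flip.} The triangle of an end letter of either sign has at least two boundary vertices. So it contributes nothing to $Q_\bi$.

\emph{Swap with $i\ne j$.} The two triangles are unchanged unless $j=i+1$. In that case let $L,R$ be the faces on either side of the letter $i$, and $L',R'$ those on either side of $-j$. Both before and after the swap, the two triangles add up to $R\to L\to L'\to R'\to R$.

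\emph{Swap with $i=j$.} Let $L,c,R$ be the faces of level $i$ before, between and after the two letters. The only triangles through $c$ are $c\to L\to S\to c$ and $c\to R\to N\to c$. The swap replaces them by $L\to c\to N\to L$ and $R\to c\to S\to R$. This reverses the arrows at $c$ and adds one arrow from each of $N,S$ to each of $L,R$, so it is the mutation at $c$. Moreover $X_c=z/y$ and $q=1+X_c^{-1}$. By the rule for the weights, $X_c$ is inverted, $X_L$ and $X_R$ are multiplied by $qz/y=1+X_c$, and $X_N$ and $X_S$ are multiplied by $q^{-1}$, whenever these faces are inner. The other coordinates do not change. This is \eqref{mutation}.

\emph{Transposition.} Each triangle is replaced by the same triangle with $N$ and $S$ interchanged. Regard an arrow as the negative of its opposite. For the $k$th letter, of either sign, the old triangle minus the new one is
\[
(N\to L\to S)-(N\to R\to S)=P_{k-1}-P_k,
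\]
where $P_k$ is the path through the faces of levels $0,1,\dots,n$ containing gap $k$. The sum over $k$ is $P_0-P_l$, which involves only boundary faces.
\end{proof}

\subsection{Tropicalization and Cluster Donaldson-Thomas Transformation}\label{trop}
A cluster transformation $\phi:\X_\bi\dashrightarrow\X_\bi$ is given by subtraction-free formulas. Reading them in the semifield $(\mathbb Z,\max,+)$ gives its \emph{tropicalization}. This map sends the $f$th standard basis vector, called the \emph{basic lamination} $l_f^+$, to the vector $(\deg_{X_f}\phi^*X_g)_g$. Here the degree of a fraction is that of its numerator minus that of its denominator.

\begin{defn}[\cite{GS}, in the conventions of \cite{W1}]\label{dt}
A cluster transformation $\phi$ from $Q_\bi$ to itself is a \emph{cluster Donaldson-Thomas transformation} if its tropicalization sends each $l_f^+$ to $-l_f^+$, that is, if
\[
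\deg_{X_f}\phi^*X_g=-\delta_{fg}\quad\text{for all inner faces }f,g.
\]
\end{defn}

By \cite[Section 3]{GS}, such a transformation is unique if it exists, its conjugate by any cluster transformation has the same property, and it is the transformation of Kontsevich and Soibelman. It therefore suffices to prove Theorem \ref{main} in one chart.

\begin{rmk}
Conventions vary. In \cite{W2} the transformation corresponding to $\tau$ is denoted by $\Xi$. The name $\DT$ is given there to its conjugate by the involution that inverts all coordinates and reverses all arrows. That involution interchanges $\max$ and $\min$.
\end{rmk}

\section{Proof of the Main Result}

Choose any reduced words $(j_1,\dots,j_m)$ of $u$ and $(j_{m+1},\dots,j_l)$ of $v$. We work in the chart $\chi=\chi_\bi$ of
\[
\bi=(-j_1,\dots,-j_m,\,j_{m+1},\dots,j_l).
\]

\subsection{The Cluster Transformation \texorpdfstring{$\rho$}{rho}}\label{reverse}
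Label the letters $1,\dots,l$ from left to right, and let each letter keep its label when it is flipped or moved. The letters $1,\dots,m$ form the \emph{$u$-block}, and the others form the \emph{$v$-block}. Perform the following moves.
\begin{enumerate}
\item For $b=l,\dots,m+1$ in turn, flip $b$, which is then the last letter, and swap it to the left past $b-1,\dots,m+1$.
\item For $a=1,\dots,m$ in turn, flip $a$, which is then the first letter, and swap it to the right past $a+1,\dots,m$.
\item For $a=1,\dots,m$ in turn, swap $a$ to the right past the whole $v$-block.
\item Transpose.
\end{enumerate}
With signs written as superscripts, the labels evolve as follows.
\[
\begin{array}{lcc}
\text{at the start} & 1^-\cdots\, m^- & (m+1)^+\cdots\, l^+\\
\text{after Step 1} & 1^-\cdots\, m^- & l^-\cdots\,(m+1)^-\\
\text{after Step 2} & m^+\cdots\, 1^+ & l^-\cdots\,(m+1)^-\\
\text{after Step 3} & l^-\cdots\,(m+1)^- & m^+\cdots\, 1^+\\
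\text{after Step 4} & 1^-\cdots\, m^- & (m+1)^+\cdots\, l^+
\end{array}
\]
We return to the word $\bi$, with every label in its original position. By Proposition \ref{moves}, the map from the initial to the final face coordinates is a cluster transformation
\[
\rho:\X_\bi\dashrightarrow\X_\bi
\]
from $Q_\bi$ to itself. The description of Steps 1--3 also shows that
\begin{equation}\label{order}
\text{every swap has the form}\quad a^+\,b^-\rightsquigarrow b^-\,a^+\quad\text{with }a<b.
\end{equation}

\subsection{A Formula for \texorpdfstring{$\rho$}{rho}}\label{formula}

\begin{prop}\label{twist}
Give $\bi$ generic weights, and let $x$ be the product. Then the product after Step 4 lies in $H\tau(x)H$. In other words, $\chi\circ\rho=\tau\circ\chi$.
\end{prop}
\begin{proof}
Write $x=x_-x_+$, where $x_-\in U_-$ and $x_+\in U_+$ are the products of the two blocks.

Step 1 does not affect the $u$-block. During this step, let $r$ be the current product of the $v$-block, and let $w=s_{j_b}\cdots s_{j_{m+1}}$, where $m+1,\dots,b$ are its unflipped letters. Consider the coset $r\,\ol wB_+$. A flip preserves it by Lemma \ref{coset}. A swap preserves it because $r$ changes by a right factor in $H$. Initially the coset is $x_+\ol{v^{-1}}B_+$. At the end $w=1$ and $r\in U_-$, so the final value of $r$, which we now fix, is
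\[
r=\left[x_+\ol{v^{-1}}\right]_- .
\]

During Step 2, let $d\in H$ be the product of the matrices $d_i(q)$ from the swaps made so far in this step. The current product of the $v$-block is $drd^{-1}$. Write that of the $u$-block as $pd^{-1}$, so that the whole product is $prd^{-1}$. Let $w=s_{j_a}\cdots s_{j_m}$, where $a,\dots,m$ are the unflipped letters, and consider the coset $B_-\ol w^{-1}p$. A flip preserves it by Lemma \ref{coset}, and a swap does not change $p$. Initially the coset is $B_-\ol u^{-1}x_-$. At the end $w=1$ and $p\in B_+$, so
\[
p\in H\left[\ol u^{-1}x_-\right]_+ .
\]

Step 3 changes the product only by a right factor in $H$. So the product after Step 3 lies in $H[\ol u^{-1}x_-]_+[x_+\ol{v^{-1}}]_-H$. On the other hand, $x_\pm\in U_\pm$ gives $[\ol u^{-1}x]_-=[\ol u^{-1}x_-]_-$ and $[x\,\ol{v^{-1}}]_+=[x_+\ol{v^{-1}}]_+$. Hence
\[
\tau(x)^t=\left[\ol u^{-1}x_-\right]_0\left[\ol u^{-1}x_-\right]_+\left[x_+\ol{v^{-1}}\right]_-\left[x_+\ol{v^{-1}}\right]_0
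\]
lies in the same double coset. Step 4 transposes the product.
\end{proof}

\subsection{Proof that \texorpdfstring{$\rho$}{rho} is a Cluster Donaldson-Thomas Transformation}\label{leading}
We now regard all weights as rational functions of the initial face coordinates. As the initial weight $z_a$ of the letter $a$, take the product of the $X_f$ over the inner faces of level $j_a$ to its left.

Write $F\sim G$ if $F/G=P/P'$, where $P$ and $P'$ are polynomials in the variables $X_f^{-1}$ with non-negative coefficients and constant term $1$. This is an equivalence relation compatible with products and inverses. Equivalent functions have the same degree in each $X_f$. If $M$ is a non-constant monomial in the $X_f^{-1}$, then
\begin{equation}\label{small}
F\sim M\quad\Longrightarrow\quad 1+F=\frac{P'+MP}{P'}\sim1 .
\end{equation}

\begin{lem}\label{key}
Throughout Steps 1--3, the weight of each letter $a$ is equivalent to $z_a$.
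\end{lem}
\begin{proof}
This holds at the start. Weights change only when two letters $a^+b^-$ of the same level are swapped, and they are then multiplied by powers of $q=1+F$, where $F\sim z_a/z_b$ by induction. By \eqref{order} we have $a<b$. So $z_a/z_b$ is the product of the $X_f^{-1}$ over the faces of that level between $a$ and $b$ in the initial word, and there is at least one such face. Hence $q\sim1$ by \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Step 4 returns the letter $a$ to position $a$ and inverts its weight. By Lemma \ref{key}, this weight becomes equivalent to $z_a^{-1}$. If the inner face $g$ has end letters $a<b$, then
\[
\rho^*X_g\sim z_b^{-1}/z_a^{-1}=X_g^{-1},
\]
and therefore $\deg_{X_f}\rho^*X_g=-\delta_{fg}$. So the cluster transformation $\rho$ satisfies Definition \ref{dt}. By Proposition \ref{twist}, it is the map $HxH\mapsto H\tau(x)H$ written in the chart $\chi$.
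\end{proof}

\begin{exmp}
Take $n=3$ and $\bi=(-1,1,2,1)$, with weights $(1,X,1,XY)$. The face coordinates are $X$ and $Y$. Three swaps involve letters of the same level, namely those of the pairs of labels $(2,4)$, $(1,4)$ and $(1,2)$. Their factors are
\[
q_1=1+\frac1Y,\qquad q_2=1+\frac1{XYq_1},\qquad q_3=1+\frac1{Xq_1q_2}.
\]
After Step 3 the letters $1,2,4$ have weights $q_2q_3$, $Xq_1q_2^2q_3$ and $XYq_1q_2$. Inverting these and taking ratios gives
\[
\rho^*X=\frac{X^{-1}}{1+Y^{-1}+X^{-1}Y^{-1}},\qquad\rho^*Y=Y^{-1}\left(1+X^{-1}\right).
\]
\end{exmp}

\subsection{Twist Map and Minors}\label{minors}
The proof of Theorem \ref{main} is complete. Weng \cite{W1} also describes the transformation as $\psi\circ\chi$, where $\psi$ is a birational map defined by minors. This is a form of the Chamber Ansatz of \cite{FZ}, and we include a direct verification.

For a gap $k$ of $\bi$, let $u_k$ be the product of the simple reflections of the negative letters to its left. Let $v_k$ be the product, in reverse order, of those of the positive letters to its right. Put $x_k:=\ol{u_k}^{-1}x\,\ol{v_k}$. For a face $g$ of level $j$, let $A_g$ be the leading principal $j\times j$ minor of $x_k$, for any gap $k\in g$. The choice of $k$ does not matter, since multiplying by $\ol s_i^{\pm1}$ with $i\ne j$ preserves this minor. The $A_g$ with $j>0$ are the initial cluster variables of \cite{BFZ}, and are non-zero for generic $x\in\GL_n^{u,v}$ \cite[Lemma 2.12]{BFZ}. Let $\psi(x)\in\X_\bi$ be the point with coordinates $X_f=\prod_gA_g^{\epsilon_{fg}}$, where $g$ runs over all faces.

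\begin{prop}
For generic $x\in\GL_n^{u,v}$ we have $\chi(\psi(x))=H\tau(x)H$. Consequently $\psi$ descends to a birational equivalence $H\backslash\GL_n^{u,v}/H\dashrightarrow\X_\bi$, and $\psi\circ\chi=\rho$.
\end{prop}
\begin{proof}
Write $x_k=[x_k]_-b_k$, and let $f_0,\dots,f_n$ be the faces containing gap $k$, indexed by level. The $j$th diagonal entry of $b_k\in B_+$ is $A_{f_j}/A_{f_{j-1}}$. Put $D_k:=\mathrm{diag}(A_{f_0},\dots,A_{f_{n-1}})$ and
\[
T_k:=[x_k]_-^{-1}\left(\ol{u_k}^{-1}\ol{u_{k-1}}\right)[x_{k-1}]_-=b_k\left(\ol{v_k}^{-1}\ol{v_{k-1}}\right)b_{k-1}^{-1}.
\]
Then $T_l\cdots T_1=[\ol u^{-1}x]_-^{-1}\ol u^{-1}[x\,\ol{v^{-1}}]_-\in\tau(x)^tH$. So $\tau(x)\in HM_1\cdots M_lH$, where $M_k:=(D_kT_kD_{k-1}^{-1})^t$.

Let the $k$th letter have level $i$ and surrounding faces $L,R,N,S$. The two factors in parentheses are $1$ and $\ol s_i$ if the letter is positive, and $\ol s_i^{-1}$ and $1$ if it is negative. Outside the $2\times2$ block in rows and columns $i,i+1$, the first expression for $T_k$ is lower unitriangular and the second is upper triangular. Hence $T_k\in\varphi_i(\GL_2)$. Comparing the $2\times2$ blocks of the two expressions gives, for a positive and a negative letter respectively,
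\[
T_k=\varphi_i\mat10{A_NA_S/(A_LA_R)}1,\qquad T_k=\varphi_i\mat{A_R/A_L}10{A_L/A_R}.
\]
Accordingly $M_k$ is the first or the second of the matrices
\begin{align*}
\varphi_i\mat1{A_S/A_L}0{A_R/A_L}&=h^i(A_S/A_R)\;e_i[1]\;h^i(A_L/A_S)\,h^{i+1}(A_R/A_L),\\
\varphi_i\mat{A_R/A_L}0{A_N/A_L}1&=h^i(A_R/A_N)\;e_{-i}[1]\;h^i(A_N/A_L)\,h^{i-1}(A_L/A_R).
\end{align*}
Compare this with \eqref{triangle}. For each path $f'\to f\to f''$ in the triangle of the letter, $M_k$ places a factor $h^j(A_{f''}/A_{f'})$ in the face $f$, where $j$ is the level of $f$. Since $h^j$ commutes with the letters of other levels, we may collect the factors in each face. Thus $M_1\cdots M_l$ is the amalgamation product with $X_f=\prod_gA_g^{\epsilon_{fg}}$, and the factors in the boundary faces disappear in the double quotient. This proves the first assertion. The others follow from Proposition \ref{twist}, because $\chi$ and $\rho$ are birational.
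\end{proof}

\end{document}
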